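\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mms}[1]{\mathrm{MMS}^{#1}}
\newcommand{\minshare}{p_{\mathrm{MMS}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{The Trade-Off Between Envy-Freeness and Maximin Shares\\ in Group Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible items are divided among groups of agents, neither envy-freeness nor the maximin share (MMS) can be guaranteed exactly. Manurangsi and Suksompong (2024) asked whether the best relaxations of the two can be attained by a single allocation. We show that in general they cannot, and we determine the trade-off. Suppose that $n$ agents form $g$ groups of sizes $n_1\ge\dots\ge n_g$ and that envy-freeness up to $k\ge C_\eps\sqrt n$ items is required. Then the least $p$ for which $1$-out-of-$p$ MMS can also be guaranteed equals
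\[
\max\left\{S,\ \frac{\ln(n_1/k)}{\ln(g/(g-1))}\right\},
\qquad\text{where}\quad \sum_{i=1}^g\left(1-(n_i+1)^{-1/S}\right)=1,
\]
up to a factor $1\pm\eps$ and an additive $O_\eps(g)$. This holds for all $g$ and all group sizes, and the allocation can be found deterministically in polynomial time. We also determine the MMS guarantee of ex-ante envy-free lotteries. The main tool is a rounding theorem that gives every bundle Spencer's discrepancy bound together with almost the tail exponent of independent rounding.
\end{abstract}

\section{Introduction}

Many resources are handed to groups rather than to individuals. Everyone in a household, a laboratory, or a town has access to whatever the group receives, but the members may disagree about what is worth having. An allocation among groups should therefore be acceptable to each member by her own standards.

Two such standards dominate the theory of indivisible items. The first is comparative. An allocation is \emph{envy-free up to $k$ items} (EF$k$) if any preference of an agent for another group's bundle disappears once $k$ suitable items are deleted from that bundle. The second is absolute. An agent's \emph{$1$-out-of-$p$ maximin share} (MMS) is what she can secure by splitting the items into $p$ bundles and taking the worst one \citep{Budish11}. For groups, the two standards protect against different failures. An EF$k$ allocation may give nothing of value to an agent who likes only $k$ items, while $1$-out-of-$p$ MMS may give only a $1/p$ fraction to an agent who likes a great many.

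Each standard is well understood on its own. For $n$ agents, EF$k$ can be achieved with $k=O(\sqrt n)$ \citep{MS22}, and this is optimal unless almost all agents are alone in their groups \citep{MM26,Dupre26}. For MMS, \citet{MS24} found the order of the optimal $p$ for a wide range of group sizes. For example, it is $\Theta(\log n)$ for two groups of equal size, and $\Theta(\log n/\log\log n)$ for $n-1$ agents against one. The two upper bounds come from different methods, namely discrepancy theory and independent random assignment, and neither method delivers the other's guarantee. \citet{MS24} closed their paper by asking whether both optimal guarantees can be had at once, or whether one must be traded against the other. In this paper we answer their question.

\subsection{Our Results}

Let $n$ agents with additive, non-negative utilities form $g\ge2$ groups of sizes $n_1\ge\dots\ge n_g\ge1$. For a positive integer $k$, let $p_k=p_k(n_1,\dots,n_g)$ be the least $p$ such that every instance has an EF$k$ allocation giving all agents their $1$-out-of-$p$ MMS, with $p_k=\infty$ if there is no such $p$. Let $\minshare$ be the same quantity without the EF$k$ requirement. Define $S>0$ and $T_k\ge0$ by
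\begin{equation}\label{eq:ST}
\sum_{i=1}^g\left(1-(n_i+1)^{-1/S}\right)=1,
\qquad
T_k=\frac{\max\{0,\ln(n_1/k)\}}{\ln(g/(g-1))}.
\end{equation}
The sum decreases from $g$ to $0$ as $S$ grows, so $S$ is well defined.

\begin{theorem}[Upper bound]\label{thm:ub}
For every $\eps\in(0,1)$ there is a constant $C$ such that, for all $g\ge2$, all group sizes, and all $k\ge C\sqrt n$,
\[
p_k\le(1+\eps)\max\{S,T_k\}+Cg.
\]
An allocation attaining this bound can be computed deterministically in polynomial time.\footnote{Running times are for fixed $\eps$ and count operations on real numbers: arithmetic, comparisons, $\exp$, and $\ln$.}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lb}
For every $\eps\in(0,1)$ there is a constant $C$ such that, for all $g\ge2$, all group sizes, and all $k\ge1$,
\[
\minshare\ge(1-\eps)S-Cg
\qquad\text{and}\qquad
p_k\ge(1-\eps)\max\{S,T_k\}-Cg.
\]
Both bounds hold already for binary utilities.
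\end{theorem}

The two terms have a simple meaning. If group $i$ receives each item with probability $q_i$, a member who likes $p$ items gets none of them with probability $(1-q_i)^p$. The group thus needs $q_i\approx1-(n_i+1)^{-1/p}$, and $S$ is the value of $p$ at which these needs add up to one. Envy-freeness instead forces $q_i\approx1/g$, but leaves room to rescue about $k$ members with extra items. This leads to the condition $n_1(1-1/g)^p\le k$, and hence to $T_k$.

Since $p_k\ge\minshare\ge g$, the theorems give the order of $p_k$ with no additive error.

\begin{corollary}\label{cor:order}
There is an absolute constant $C_0$ such that, for all $g$, all group sizes, and all $k\ge C_0\sqrt n$,
\[
p_k=\Theta\big(\minshare+g\log(2+n_1/k)\big).
\]
\end{corollary}

Together with the estimates of $\minshare$ by \citet{MS24}, these results have the following consequences.
\begin{itemize}
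\item For a fixed number of groups, the optimal orders for envy-freeness and MMS are compatible if and only if $n_2=n^{\Omega(1)}$. With $n-1$ agents against one, keeping $p=O(\log n/\log\log n)$ raises the envy from $\Theta(\sqrt n)$ to $n^{1-o(1)}$ items.
\item With many groups, envy-freeness can cost a factor of $\Theta(\log n)$, and for $k\ge C_0\sqrt n$ it never costs more. For one group of size $n/2$ and $n/4$ couples, $\minshare=\Theta(n)$, whereas $p_k=\Theta(n\log n)$ throughout $C_0\sqrt n\le k\le n^{0.99}$.
\item Envy-freeness can be free even in the leading constant. Take two groups of sizes $t$ and $\lceil t^\alpha\rceil$ for a fixed $\alpha\in(0,1]$, and let $k=t^{1/2+o(1)}$ with $k/\sqrt t\to\infty$. Then $p_k/\minshare\to1$ exactly when $\alpha\ge\log_4(4/3)\approx0.2075$.
\end{itemize}

Our method also settles the corresponding question for lotteries (Theorem~\ref{thm:lottery}). In particular, for groups of equal size at least two, there is an ex-ante envy-free lottery whose every outcome attains the optimal order for envy-freeness, proportionality, and MMS at once.

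The theorems have two limits. First, the leading constant is determined only when $\max\{S,T_k\}/g$ is large. Second, the upper bound needs $k\ge C\sqrt n$. Since EF$k$ cannot be guaranteed unless $k=\Omega(\sqrt{n-g})$ \citep{Dupre26}, this is the whole feasible range, up to the constant, whenever $n-g=\Omega(n)$. This covers every fixed $g$, as well as all instances without singleton groups.

\subsection{Additional Related Work}

\citet{Suksompong18} introduced MMS to the group setting and showed that multiplicative approximations fail already for small groups. Relaxations of envy-freeness and proportionality for groups were studied by \citet{KSV20}, \citet{MS22}, \citet{CLS25}, \citet{MM26}, \citet{Dupre26}, and \citet{SSCK26}. For individual agents, \citet{FG26} proved that $p=n+O(\log^2n)$ suffices, \citet{AR26} combined ordinal MMS with envy-based guarantees, and \citet{AFSV24} combined ex-ante and ex-post fairness.

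Our rounding theorem extends the discrepancy bound of \citet{Spencer85} and its multicolor versions \citep{DS03,MM26}, and it draws on several earlier ideas. The barrier function is a variant of that of \citet{BLV22}, who also combined different discrepancy bounds by adding potentials. Lemma~\ref{lem:subspace} is a form of a lemma of \citet{BG17}. Releasing a constraint once it has few fractional variables goes back to \citet{BF81}, and pessimistic estimators go back to \citet{Raghavan88}. \citet{Bansal19} showed that iterated rounding is compatible with concentration close to that of independent rounding. The additional feature that we need is a guarantee for all bundles at once, in every outcome, with a loss that does not depend on the number of bundles.

\section{Preliminaries}

Write $[t]=\{1,\dots,t\}$ and $t^+=\max\{t,0\}$. The set of items is $M=[m]$, and the groups are $N_1,\dots,N_g$. We identify a set $X\subseteq M$ with its indicator vector, write $v(X)=\ip vX$ for $v\in\R^M$, and let $\one$ be the all-ones vector. Each agent $a$ has a utility vector $u_a\in\R^M_{\ge0}$. Her \emph{top} items are taken in a fixed order of non-increasing utility. An \emph{allocation} is a partition $(A_1,\dots,A_g)$ of $M$, in which $N_i$ receives $A_i$.

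Throughout, we put
\[
L_i=\ln(n_i+1),\qquad y_i=\frac{L_i}{S}\quad(i\in[g]),\qquad y_0=\ln\frac g{g-1}\in\left[\frac1g,\ \ln2\right].
\]
Thus $1-e^{-y_0}=1/g$, and \eqref{eq:ST} gives
\begin{equation}\label{eq:y}
\sum_{i=1}^g(1-e^{-y_i})=1,\qquad e^{-y_1}=\sum_{i=2}^g(1-e^{-y_i}),\qquad \sum_{i=1}^g y_i\ge1.
\end{equation}

\subsection{Ordinal MMS}

Let $\mms p_a$ be the maximum of $\min_ju_a(X_j)$ over all partitions $(X_1,\dots,X_p)$ of $M$. It is non-increasing in $p$. An allocation is \emph{$\mms p$} if $u_a(A_i)\ge\mms p_a$ for all $i$ and all $a\in N_i$. An instance with $g-1$ identical items shows that $\minshare\ge g$.

We will certify MMS by counting items.

\begin{lemma}\label{lem:count}
Let $b,r,p$ be positive integers with $p\ge r+r/b$. Suppose that $X$ contains at least $bj$ of the top $jr$ items of agent $a$, for every integer $1\le j\le m/r$. Then $u_a(X)\ge\mms p_a$.
\end{lemma}

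\begin{proof}
Let $w_1\ge w_2\ge\cdots$ be the utilities of the items, followed by zeros, and let $W=\sum_{t>r}w_t$. In any partition into $p$ bundles, at least $r/b$ bundles avoid the top $r$ items, so $\mms p_a\le bW/r$. On the other hand, the best $bj$ items of $X$ each have utility at least $w_{jr}$ whenever $j\le m/r$. Hence $u_a(X)\ge b\sum_{j\ge1}w_{jr}\ge bW/r$.
\end{proof}

\subsection{Envy-Freeness and Discrepancy}

An allocation is \emph{EF$k$} if for all $i,j\in[g]$ and $a\in N_i$ there is a set $J$ of at most $k$ items with $u_a(A_i)\ge u_a(A_j\setminus J)$. It is \emph{proportional up to $k$ items} (PROP$k$) for $a\in N_i$ if there is a set $J$ of at most $k$ items with $u_a(A_i\cup J)\ge u_a(M)/g$. The following reduction is essentially that of \citet{MS22}; see also \citet{MM26}.

\begin{lemma}\label{lem:tests}
For each agent $a$ and integer $k\ge4$, one can compute two vectors in $[0,1]^M$, called the \emph{$k$-tests} of $a$, with the following properties. Call $X$ \emph{balanced} if $|v(X)-v(M)/g|\le k/8$ for both tests $v$.
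\begin{enumerate}
\item[(i)] If $X$ and $X'$ are balanced, then $u_a(X)\ge u_a(X'\setminus J)$ for some $J$ with $|J|\le k$.
\item[(ii)] If $X$ is balanced, then $u_a(X\cup J)\ge u_a(M)/g$ for some $J$ with $|J|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\lfloor k/2\rfloor\ge3k/8$, and let $H$ consist of the top $\min\{m,g\kappa\}$ items. Let $w$ be the least utility in $H$ if $m\ge g\kappa$, and let $w=0$ otherwise. The first test is $H$. The second has entries $0$ on $H$ and $u_a(\ell)/w$ elsewhere, where $0/0=0$. Every balanced $X$ satisfies
\[
|X\cap H|\le k,\qquad u_a(X\cap H)\ge \frac{wk}4,\qquad \left|u_a(X\setminus H)-\frac{u_a(M\setminus H)}g\right|\le \frac{wk}8.
\]
This gives (i) with $J=X'\cap H$. For (ii), let $J\subseteq H$ be the top $\min\{m,2\kappa\}$ items. Then $u_a(J)\ge2u_a(H)/g\ge u_a(H)/g+\kappa w$, and so $u_a(J)+u_a(X\setminus H)\ge u_a(M)/g$.
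\end{proof}

\section{Upper Bounds}

In this section we prove Theorem~\ref{thm:ub}. We first establish the rounding theorem, then encode the MMS requirement in a form that it can handle, and finally construct the allocation.

\subsection{A Rounding Theorem}

A \emph{fractional partition} of $M$ is a tuple $(x_1,\dots,x_h)$ of vectors in $[0,1]^M$ with sum $\one$. For $\gamma\in(0,1)$, a \emph{$\gamma$-estimator} is a function of $\xi\in[0,1]^M$ given as a finite sum of terms
\begin{equation}\label{eq:term}
\varphi(\xi)=\omega\prod_{\ell\in R}(1-\theta\xi_\ell)^\gamma,
\end{equation}
where $\omega>0$, $\theta\in[0,1)$, and $R\subseteq M$ may vary from term to term. With $\gamma=1$, such a term would be the exponential moment behind the Chernoff bound for independent rounding. The next theorem says that an arbitrarily small loss in the exponent makes these moments compatible with Spencer's bound.

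\begin{theorem}\label{thm:round}
For every $\gamma\in(0,1)$ there is a positive integer $K$ with the following property. Let $x^0$ be a fractional partition into $h$ parts. For each $c\in[h]$, let $\Phi_c$ be a $\gamma$-estimator, and let $V_c,V'_c$ be nonempty lists of vectors in $[0,1]^M$. Then there is a random partition $(X_1,\dots,X_h)$ of $M$ with $\E[X_c]=x^0_c$ such that, in every outcome and for every $c$,
\begin{enumerate}
\item[(a)] $|v(X_c)-\ip v{x^0_c}|\le K\sqrt{|V|}$ for all $V\in\{V_c,V'_c\}$ and $v\in V$;
\item[(b)] $\Phi_c(\xi_c)\le2\Phi_c(x^0_c)$ for some $\xi_c\in[0,1]^M$ that differs from $X_c$ in at most $K$ coordinates.
\end{enumerate}
The partition can be sampled, and one of its outcomes can be computed deterministically, in time polynomial in the size of the input and in the largest value $Z$ of $1/(1-\theta)$ over all terms.
\end{theorem}

The second list $V_c'$ is used only in Section~\ref{sec:lottery}. To prove the theorem, we move the fractional partition in directions along which a potential function is stationary and concave. Two lemmas supply these directions. The first will be applied to the estimators.

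\begin{lemma}\label{lem:subspace}
If $G$ is a positive semidefinite $\nu\times\nu$ matrix, then $\gamma G-\diag(G)$ is negative semidefinite on a subspace of dimension at least $(1-\gamma)\nu$.
\end{lemma}

\begin{proof}
A zero diagonal entry of $G$ forces a zero row and column, and such a coordinate can simply be added to the subspace. After rescaling the other coordinates, we may therefore assume that $\diag(G)=I$. Then $G$ has trace $\nu$, so at most $\gamma\nu$ of its eigenvalues exceed $1/\gamma$.
\end{proof}

The second lemma concerns discrepancy. Let $\beta=(1-\gamma)/16$. Given a list $V$ and a starting vector $\xi^0$, let $v_1,\dots,v_d$ be the vectors of $V$ and their negatives, so that $d=2|V|$. Put
\[
E(\xi)=1+\sum_{\ell\in M}\xi_\ell(1-\xi_\ell),\qquad \psi(t)=13\beta^{-2}\sqrt d\,e^{-\sqrt{\beta t/d}},
\]
and define the \emph{slacks} and the \emph{barrier} of $V$ by
\[
\tau_j(\xi)=\sqrt d+\psi(E(\xi))-\ip{v_j}{\xi-\xi^0},\qquad F(\xi)=\sum_{j=1}^d\tau_j(\xi)^{-2}.
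\]
Note that $F(\xi^0)\le1$. Moreover, whenever all slacks are positive,
\begin{equation}\label{eq:slack}
|\ip v{\xi-\xi^0}|\le14\beta^{-2}\sqrt d\qquad\text{for all }v\in V.
\end{equation}
We call an entry \emph{fractional} if it lies in $(0,1)$.

\begin{lemma}\label{lem:barrier}
Suppose that all slacks at $\xi\in[0,1]^M$ are positive, that $F(\xi)\le2$, and that the set $J$ of fractional coordinates of $\xi$ has size $\mu\ge2$. Then the Hessian of $F$ at $\xi$ is negative semidefinite on a subspace of $\R^J$ of codimension at most $2\beta\mu+1$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_j\tau_j^{-3}$. For a unit vector $\zeta\in\R^J$ orthogonal to $\nabla E(\xi)$, the second derivative of $F$ along $\zeta$ is
\begin{equation}\label{eq:hess}
6\sum_j\tau_j^{-4}\ip{v_j}\zeta^2-4|\psi'(E(\xi))|\,\sigma.
\end{equation}
If $d\le\beta\mu$, it suffices to require in addition that $\zeta$ be orthogonal to every $v_j$.

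Assume that $d>\beta\mu$. Then $E(\xi)\le1+\mu/4\le\mu<d/\beta$, so
\[
4|\psi'(E(\xi))|\ge\frac{26}e\,\beta^{-3/2}\mu^{-1/2}.
\]
At most $\beta\mu$ indices $j$ have $\tau_j^{-2}>2/(\beta\mu)$. Require $\zeta$ to be orthogonal to the corresponding $v_j$. The sum of $\tau_j^{-4}v_jv_j^\top$ over the other indices, restricted to $J$, has trace at most $\mu\sigma\sqrt{2/(\beta\mu)}$. Hence at most $\beta\mu$ of its eigenvalues exceed $\sqrt2\,\beta^{-3/2}\mu^{-1/2}\sigma$. Require $\zeta$ to be orthogonal to their eigenvectors as well. Since $6\sqrt2<26/e$, the expression \eqref{eq:hess} is now negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Assume that $m\ge1$. Replace any empty sum $\Phi_c$ by the constant $1$, and scale the estimators so that $\Phi_c(x^0_c)=1$. Let $F_c$ and $F'_c$ be the barriers of $V_c$ and $V_c'$ with starting vector $x_c^0$.

We maintain a fractional partition $x$, initially $x^0$, and only ever change its fractional entries. Let $\mu_c$ be the number of fractional entries of $x_c$, and call part $c$ \emph{active} if $\mu_c>6/\beta$. With $\lambda=\lceil\log_2(3h+1)\rceil$, define $\Psi=\Psi_0+\Psi_1$, where
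\[
\Psi_0(x)=\sum_{c\text{ active}}\left(\Phi_c(x_c)^\lambda+F_c(x_c)^\lambda+F'_c(x_c)^\lambda\right),\qquad
\Psi_1(x)=\frac1m\sum_{c,\ell}x_{c\ell}(1-x_{c\ell}).
\]
Our invariant is that $\Psi(x)\le3h+1$ and that all slacks of active parts are positive. It holds initially because $0\le\Psi_1\le1$. It implies that $\Phi_c,F_c,F_c'\le2$ for each active part $c$, and hence that the slacks of $c$ are at least $1/\sqrt2$. While an active part exists, we take a step as follows.

\medskip\noindent\textbf{The direction.}
No item is fractional in exactly one part. For each item $\ell$, split the parts in which it is fractional, active or not, into pairs, leaving at most one over. To each pair $\{c,c'\}$ associate the vector that is $+1$ at $(c,\ell)$, is $-1$ at $(c',\ell)$, and is $0$ elsewhere. These vectors have disjoint supports, and their number is $\nu\ge\frac13\sum_c\mu_c$. Let $U$ be their span. A move in $U$ preserves $\sum_cx_c=\one$.

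For a term $\varphi$ of $\Phi_c$ as in \eqref{eq:term}, put $w_\ell=\theta/(1-\theta x_{c\ell})$ for $\ell\in R$ and $w_\ell=0$ otherwise. The second derivative of $\varphi$ along $\zeta\in U$ is
\[
\gamma\varphi(x_c)\left(\gamma\ip w{\zeta_c}^2-\sum_\ell w_\ell^2\zeta_{c\ell}^2\right).
\]
Each $\zeta_{c\ell}$ is either identically zero or, up to sign, one of the $\nu$ coordinates of $\zeta$ in the above basis. For fixed $c$, different items correspond to different coordinates. In this basis the displayed form therefore has matrix $\gamma G_\varphi-\diag(G_\varphi)$, with $G_\varphi$ positive semidefinite. Matrices of this shape are closed under non-negative combinations. By Lemma~\ref{lem:subspace}, there is a subspace of $U$ of dimension at least $(1-\gamma)\nu=16\beta\nu$ on which
\begin{equation}\label{eq:concave}
\sum_{c\text{ active}}\lambda\Phi_c(x_c)^{\lambda-1}\,\zeta_c^\top\nabla^2\Phi_c(x_c)\,\zeta_c\le0.
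\end{equation}

For every active $c$, require that $\zeta_c$ lie in the subspaces given by Lemma~\ref{lem:barrier} for $F_c$ and $F_c'$, and that it be orthogonal to the gradients of $\Phi_c$, $F_c$, and $F_c'$. Require also that $\zeta$ be orthogonal to $\nabla\Psi_1$. The number of these linear conditions is at most
\[
\sum_{c\text{ active}}(4\beta\mu_c+6)\le5\beta\sum_c\mu_c\le15\beta\nu.
\]
So some unit vector $\zeta\in U$ satisfies them all, as well as \eqref{eq:concave}. Along $\zeta$, the first derivative of $\Psi$ vanishes, the second derivative of $\Psi_0$ is at most $0$, and the second derivative of $\Psi_1$ is $-2/m$. Here and during the step, the set of active parts is held fixed.

\medskip\noindent\textbf{The step length.}
Call a positive function $f$ of one variable \emph{$\Lambda$-tame} if $|f^{(i)}|\le\Lambda^if$ for $i=1,2,3$. Sums of $\Lambda$-tame functions are $\Lambda$-tame. By Leibniz's rule, the product of a $\Lambda$-tame function and a $\Lambda'$-tame function is $(\Lambda+\Lambda')$-tame.

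Consider the points $x+t\zeta$ that are fractional partitions. As a function of $t$, each factor in \eqref{eq:term} is $Z$-tame. The first three derivatives of $\psi$ are $O_\gamma(1)$ on $[1,\infty)$, so the $i$-th derivative of a slack is $O_\gamma(m^{i/2})$ for $i\le3$. Consequently, there is a number $\Lambda=O_\gamma(\lambda mZ)$ with $\Lambda\ge1$, the same in every step, such that the following holds for $|t|\le1/\Lambda$: the slacks of active parts stay above $1/2$, their barriers are $O_\gamma(\sqrt m)$-tame, and $\Psi_0$ is $\Lambda$-tame. On this range, $\Psi_0\le e(3h+1)$. Since $\Psi_1$ is quadratic, the third derivative of $\Psi$ is at most $e\Lambda^3(3h+1)$ in absolute value. With $\eta=1/(m\Lambda^3(3h+1))$, Taylor's theorem gives
\begin{equation}\label{eq:descent}
\Psi(x+t\zeta)\le\Psi(x)-\frac{t^2}{2m}\qquad\text{for }|t|\le\eta.
\end{equation}

Let $t_+,t_-\in(0,\eta]$ be maximal such that $x+t_+\zeta$ and $x-t_-\zeta$ are fractional partitions. Move to the first point with probability $t_-/(t_++t_-)$, and to the second otherwise. This preserves $\E[x]$, and both outcomes preserve the invariant. Then delete from $\Psi_0$ the terms of the parts that have become inactive, which only lowers $\Psi$.

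\medskip\noindent\textbf{The output.}
By \eqref{eq:descent}, each step either makes an entry integral or lowers $\Psi$ by at least $\eta^2/(2m)$. After at most $hm+2m(3h+1)/\eta^2$ steps, no part is active. We then give each item $\ell$ to one part, choosing $c$ with probability $x_{c\ell}$. The resulting partition satisfies $\E[X_c]=x_c^0$.

Let $\xi_c$ be the value of $x_c$ at the first moment at which $c$ is inactive. Then $\Phi_c(\xi_c)\le2$, and \eqref{eq:slack} holds at $\xi_c$ for both lists. Only the at most $6/\beta$ fractional entries of $\xi_c$ change afterwards. Thus (a) and (b) hold with $K=\lceil30\beta^{-2}\rceil$.

The subspaces in each step can be found by diagonalizing quadratic forms with symmetric Gaussian elimination. For the deterministic algorithm, resolve each random choice in any way that has positive probability.
\end{proof}

\subsection{Estimators for MMS}\label{sec:est}

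Given $\eps$, fix $\delta\in(0,1/4]$ with $(1+\delta)^3/(1-\delta)^2\le1+\eps$. Let $\gamma=1-\delta$, let $K$ be given by Theorem~\ref{thm:round}, and put
\[
b=\lceil1/\delta\rceil,\qquad C_1=\frac{2(2K+b)\ln(1/\delta)}\delta.
\]
Since $C_1\ge48\ln(1/\delta)$, we have $16e^{-C_1}\le\delta/80$. For a real parameter $s\ge C_1$, let
\begin{equation}\label{eq:p}
r=\left\lceil\frac{(1+\delta)s}{\gamma^2}\right\rceil,\qquad p(s)=r+\left\lceil\frac rb\right\rceil\le\frac{(1+\delta)^2}{(1-\delta)^2}\,s+3.
\end{equation}
Let $R_{a,j}$ be the set of the top $jr$ items of agent $a$. Define the \emph{deficit} of a set $X$ for group $i$ as
\[
\df_i(X)=\sum_{a\in N_i}\ \sum_{1\le j\le m/r}\big(bj-|X\cap R_{a,j}|\big)^+.
\]
The deficit is an integer. By Lemma~\ref{lem:count}, a set of deficit zero gives each $a\in N_i$ at least $\mms{p(s)}_a$.

\begin{lemma}\label{lem:est}
Let $s\ge C_1$, and let $q=1-e^{-y}$ with $ys\ge C_1$. Put $z=e^y/\delta$ and
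\[
\Phi(\xi)=\sum_{a\in N_i}\ \sum_{1\le j\le m/r}z^{\gamma bj}\prod_{\ell\in R_{a,j}}\big(1-(1-1/z)\xi_\ell\big)^\gamma.
\]
Then:
\begin{enumerate}
\item[(i)] $\df_i(X)\le\Phi(X)$ for every $X\subseteq M$;
\item[(ii)] changing $K$ coordinates of $\xi$ within $[0,1]$ multiplies $\Phi(\xi)$ by at most $z^K$;
\item[(iii)] $z^{2K}\Phi(q\one)\le2n_ie^{-ys}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a set $X$, the term indexed by $(a,j)$ equals $z^{\gamma t}$ with $t=bj-|X\cap R_{a,j}|$. This is at least $t^+$ because $z^\gamma\ge2$, which proves (i). Each factor of the product lies in $[1/z,1]$, which proves (ii).

For (iii), since $q\le y$, we have
\[
1-(1-1/z)q=e^{-y}(1+\delta q)\le e^{-\gamma y}.
\]
The choice of $C_1$ gives
\[
(2K+b)\ln z=(2K+b)\left(y+\ln\frac1\delta\right)\le\frac{\delta C_1y}2+\frac{\delta C_1}2\le\delta ys.
\]
So the term $(a,j)$ contributes at most $(z^{2K+b}e^{-\gamma^2yr})^j\le e^{-ysj}$ to $z^{2K}\Phi(q\one)$. Summing over $j$ and $a$ proves (iii).
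\end{proof}

The next lemma shows that, for $s$ slightly above $S$, all groups can be given shares $q$ that make the bound in (iii) small.

\begin{lemma}\label{lem:shares}
There is a constant $C_2\ge2C_1$, depending only on $\delta$, such that every $s\ge(1+\delta)S+C_2g$ satisfies
\[
\sum_{i=1}^g\left(1-e^{-(L_i+C_1)/s}\right)\le1.
\]
\end{lemma}

\begin{proof}
Let $Y=8C_1/\delta$ and $C_2=2C_1e^Y/\delta$. Put $\Gamma=1-\sum_i(1-e^{-L_i/s})$. The function $1-e^{-t}$ is $1$-Lipschitz for $t\ge0$, so it suffices to show that $\Gamma\ge C_1g/s$. Using \eqref{eq:y} and $1-S/s\ge\delta/2$, we get
\[
\Gamma=\sum_{i=1}^ge^{-y_i}\left(e^{(1-S/s)y_i}-1\right)\ge\frac\delta2\sum_{i=1}^gy_ie^{-y_i}.
\]
If $y_1\le Y$, then $\Gamma\ge\delta e^{-Y}/2=C_1/C_2\ge C_1g/s$. If $y_1>Y$, we use that \eqref{eq:y} gives
\[
e^{-y_1}\ge(g-1)(1-2^{-1/s})\ge \frac g{4s}.
\]
The term $i=1$ alone then yields $\Gamma\ge\delta Yg/(8s)=C_1g/s$.
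\end{proof}

\subsection{Constructing the Allocation}

The plan is to start from an MMS allocation with unequal shares. Groups with large shares then return part of their bundles to a pool. Few of their members suffer from this, and these members take back what they need. Finally, the pool is used to bring every group up to a share of $1/g$.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $k\ge160K\sqrt{2n}/\delta$. Choose any $s$ with
\[
0\le s-\big((1+\delta)\max\{S,T_k\}+C_2g\big)\le1,
\]
which can be done by binary search. By \eqref{eq:p}, it suffices to find an allocation that is EF$k$ and $\mms{p(s)}$.

By Lemma~\ref{lem:shares}, there are shares $q_i\ge1-e^{-(L_i+C_1)/s}$ with $\sum_iq_i=1$. Define the reduced shares $\pi_i=\min\{q_i,1-e^{-y_0/(1+\delta)}\}$, and let $\sigma_i=\pi_i/q_i$. We have
\begin{equation}\label{eq:room}
\frac1g-\pi_i\ge e^{-y_0}\left(e^{\delta y_0/(1+\delta)}-1\right)\ge\frac\delta{4g}.
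\end{equation}
Since $sy_0/(1+\delta)\ge y_0T_k+C_1$, we also have
\[
-s\ln(1-q_i)\ge\ln n_i+C_1,\qquad -s\ln(1-\pi_i)\ge(\ln(n_i/k))^++C_1.
\]
Apply Lemma~\ref{lem:est} to group $i$ with $q=q_i$ to obtain $\Phi_i$ and $z_i$, and with $q=\pi_i$ to obtain $\tilde\Phi_i$ and $\tilde z_i$. Then
\begin{equation}\label{eq:start}
z_i^K\Phi_i(q_i\one)\le2e^{-C_1},\qquad \tilde z_i^{2K}\tilde\Phi_i(\pi_i\one)\le2e^{-C_1}k.
\end{equation}

Let $V$ be the list of the $2n$ $k$-tests of all agents. In each use of Theorem~\ref{thm:round} below, all lists equal $V$, and any estimator left unspecified is constant.

\medskip\noindent\textbf{Step 1: an MMS allocation.}
Round $(q_1\one,\dots,q_g\one)$ to a partition $(B_1,\dots,B_g)$, using for part $i$ the $\gamma$-estimator
\[
\xi\mapsto z_i^K\Phi_i(\xi)+k^{-1}\tilde z_i^{2K}\tilde\Phi_i(\sigma_i\xi).
\]
By \eqref{eq:start}, its initial value is at most $4e^{-C_1}$. Theorem~\ref{thm:round}(b) and Lemma~\ref{lem:est}(ii) give
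\[
\Phi_i(B_i)\le8e^{-C_1}<1,\qquad \tilde z_i^K\tilde\Phi_i(\sigma_iB_i)\le8e^{-C_1}k.
\]
In particular, $\df_i(B_i)=0$.

\medskip\noindent\textbf{Step 2: thinning.}
For each $i$, round the fractional partition $(\sigma_iB_i,\one-\sigma_iB_i)$, using the estimator $\tilde\Phi_i$ for the first part. Let $P_i$ be the first part of the output. Expectations are preserved, so $P_i\subseteq B_i$. Moreover,
\[
\df_i(P_i)\le\tilde\Phi_i(P_i)\le2\tilde z_i^K\tilde\Phi_i(\sigma_iB_i)\le16e^{-C_1}k\le\frac{\delta k}{80}.
\]

\medskip\noindent\textbf{Step 3: repair.}
Since $\df_i(B_i)=0$, any subset of $B_i$ with positive deficit can be enlarged by an item of $B_i$ so that its deficit drops by at least one. Repeating this, we obtain $Q_i$ with $P_i\subseteq Q_i\subseteq B_i$, $\df_i(Q_i)=0$, and $|Q_i\setminus P_i|\le\delta k/80$.

\medskip\noindent\textbf{Step 4: equalizing.}
Let $W=M\setminus\bigcup_iQ_i$, and put
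\[
\rho_i=\frac{1/g-\pi_i}{1-\sum_j\pi_j}.
\]
These numbers sum to one, and $0<\rho_i\le4/(\delta g)$ by \eqref{eq:room}. On the item set $W$, round $(\rho_1W,\dots,\rho_gW)$ to a partition $(W_1,\dots,W_g)$. Output $A_i=Q_i\cup W_i$ for $i\in[g]$.

\medskip
The allocation is $\mms{p(s)}$ because $\df_i(Q_i)=0$. To check EF$k$, fix $v\in V$ and let $\Delta=\delta k/40$. By our choice of $k$, each rounding has error at most $K\sqrt{2n}\le\Delta/4$ on $v$. Steps 1--3 therefore give
\[
|v(Q_i)-\pi_iv(M)|\le\frac\Delta4+\frac\Delta4+\frac\Delta2=\Delta.
\]
Summing over the groups, we get $|v(W)-(1-\sum_j\pi_j)v(M)|\le g\Delta$. Hence
\[
\left|v(A_i)-\frac{v(M)}g\right|\le\Delta+\rho_ig\Delta+\frac\Delta4\le\frac{5\Delta}\delta=\frac k8.
\]
Every bundle is thus balanced for every agent, and Lemma~\ref{lem:tests}(i) shows that the allocation is EF$k$.

It remains to bound the running time. For $j\ne i$ we have $1-q_i\ge q_j\ge1/(2s)$, so $Z\le\max_iz_i\le2s/\delta$ in every use of Theorem~\ref{thm:round}. Finally, $s$ is polynomial in $n$, because $S\le\sum_iL_i\le n$ by \eqref{eq:y} and $T_k\le g\ln n$.
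\end{proof}

\section{Lower Bounds}

We now prove Theorem~\ref{thm:lb}. As in \citet{MS24}, we use covering designs to force a group to take many items. We phrase them in terms of \emph{transversals}, that is, sets meeting every member of a family. The first lemma is the classical random construction of \citet{Erdos64}.

\begin{lemma}\label{lem:random}
For positive integers $n'$ and $w\ge r$, there are $n'$ subsets of $[w]$ of size $r$, not necessarily distinct, all of whose transversals have size greater than $(w-r)\big(1-(w/n')^{1/r}\big)$.
\end{lemma}

\begin{proof}
The claim is trivial unless $r<w<n'$. Choose the subsets independently and uniformly. A fixed set whose size $t$ is at most the stated bound is disjoint from a random $r$-subset with probability
\[
\prod_{j=0}^{r-1}\left(1-\frac t{w-j}\right)\ge\left(1-\frac t{w-r}\right)^r\ge\frac w{n'}.
\]
It is therefore a transversal with probability at most $e^{-w}$. A union bound over at most $2^w$ sets completes the proof.
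\end{proof}

Fix $p$. We say that a group \emph{needs a fraction $f$} if every bundle that gives all its members their $1$-out-of-$p$ MMS contains at least $fm$ items. If each member has utility $1$ on a set of at least $p$ items and $0$ elsewhere, then such a bundle must be a transversal of these sets. Lemma~\ref{lem:random} says little about a group that is small compared with $p$. We get around this by treating blocks of items as single elements.

\begin{lemma}\label{lem:blocks}
For every $\delta\in(0,1/10]$ there is $K_1\ge1$ with the following property. Let $n',p,D$ be positive integers with $D\ge1/\delta$ and $L:=\ln(n'+1)\ge K_1\ln D$. Then there is a group of $n'$ agents, with binary utilities on $Dp$ items, that needs a fraction $(1-5\delta)(1-e^{-(1-\delta)L/p})$.
\end{lemma}

\begin{proof}
Let $h=\max\{1,\lfloor\delta p/L\rfloor\}$, $r=\lceil p/h\rceil$, $w=\lfloor Dp/h\rfloor$, and $L'=(1-\delta)L$. We have $w\le2DL/\delta$. If $K_1$ is large enough, then
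\[
\ln(n'/w)\ge L-\ln(4DL/\delta)\ge L'.
\]
Take the sets of Lemma~\ref{lem:random}, and replace the elements of $[w]$ by disjoint blocks of $h$ items. Each resulting set has at least $p$ items, and every transversal has size greater than $(w-r)(1-e^{-L'/r})$.

If $h=1$, this size equals $(1-1/D)(1-e^{-L'/p})Dp$, and we are done. If $h\ge2$, then $p/h\ge L/\delta\ge1/\delta$. It follows that
\[
w-r\ge(1-2\delta)\frac{Dp}h,\qquad r\le(1+\delta)\frac ph,\qquad \frac{L'}r\le\delta.
\]
The last two inequalities give $1-e^{-L'/r}\ge(1-\delta)L'/r\ge(1-3\delta)h(1-e^{-L'/p})$. Multiplying by the first proves the claim.
\end{proof}

\begin{corollary}\label{cor:need}
For all $\eps\in(0,1)$ and $Y>0$, there are $c>0$, $K_2>0$, and a positive integer $D$ with the following property. If $0<y\le Y$ and $\ln(n'+1)\ge\max\{K_2,\,yp/(1-\eps)\}$, then there is a group of $n'$ agents, with binary utilities on $Dp$ items, that needs a fraction $(1+c)(1-e^{-y})$.
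\end{corollary}

\begin{proof}
Let $c=\eps e^{-Y}/4$, and choose $0<\delta\le\min\{\eps/2,1/10\}$ with $(1-5\delta)(1+2c)\ge1+c$. Apply Lemma~\ref{lem:blocks} with $D=\lceil1/\delta\rceil$, and let $K_2=K_1\ln D$. We have $(1-\delta)L/p\ge(1+\eps/2)y$. By the concavity of $1-e^{-t}$,
\[
1-e^{-(1+\eps/2)y}=1-e^{-y}+e^{-y}(1-e^{-\eps y/2})\ge(1+2c)(1-e^{-y}).\qedhere
\]
\end{proof}

We begin with the obstruction caused by envy. Limiting the size of a bundle by means of agents who merely count items is a device of \citet{MS22} and \citet{MM26}.

\begin{theorem}\label{thm:lbT}
For every $\eps\in(0,1)$ there is $C$ such that $p_k\ge(1-\eps)T_k-Cg$ for all group sizes and all $k\ge1$.
\end{theorem}

\begin{proof}
Take $c,K_2,D$ from Corollary~\ref{cor:need} with $Y=1$. We may assume that $T_k\ge Cg$. Let $p=\lfloor(1-\eps)T_k\rfloor$ and $n'=\lfloor n_1/k\rfloor$. For large $C$, we have $p\ge g/c$ and
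\[
\ln(n'+1)\ge y_0T_k\ge\max\{K_2,\,y_0p/(1-\eps)\}.
\]
The corollary with $y=y_0$ gives $n'$ agents who need a fraction $(1+c)/g$ of $Dp$ items. Place $k$ copies of these agents in $N_1$, with each copy valuing its own set of $Dp$ items, so that $m=kDp$. Any remaining agents of $N_1$ have zero utilities. All agents outside $N_1$ have utility $1$ for every item.

An $\mms p$ allocation has $|A_1|\ge(1+c)m/g\ge m/g+k$. Some other bundle then has fewer than $m/g$ items, so its owners envy $A_1$ by more than $k$ items. Hence $p_k>p$.
\end{proof}

The other obstruction is present even when envy is ignored.

\begin{theorem}\label{thm:lbS}
For every $\eps\in(0,1)$ there is $C$ such that $\minshare\ge(1-\eps)S-Cg$ for all group sizes.
\end{theorem}

\begin{proof}
Let $K_1$ be the constant of Lemma~\ref{lem:blocks} for $\delta=1/10$. Choose $Y\ge2$ such that $e^{\eps y/2}>6K_1y$ for all $y\ge Y$. We take $C$ large in terms of $\eps$ and $Y$, and we may assume that $S\ge Cg$. Let $p=\lfloor(1-\eps)S\rfloor\ge1$. We construct an instance in which the fractions needed by the groups add up to more than one. This implies $\minshare>p$.

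\medskip\noindent\textbf{Case 1}: $y_1\le Y$.
Take $c,K_2,D$ from Corollary~\ref{cor:need}, and let $m=Dp$. Since $L_i=y_iS\ge y_ip/(1-\eps)$, each group with $L_i\ge K_2$ can be made to need a fraction $(1+c)(1-e^{-y_i})$. The other groups get zero utilities, and each of them has $1-e^{-y_i}\le K_2/S\le K_2/(Cg)$. By \eqref{eq:y}, the total need is at least $(1+c)(1-K_2/C)$, which exceeds one for large $C$.

\medskip\noindent\textbf{Case 2}: $y_1>Y$.
Let $D=\lceil e^{2y_1}\rceil$ and $m=Dp$. Then $D\ge10$ and $\ln D\le3y_1$. For $N_1$, apply Lemma~\ref{lem:random} with $r=p$ and $w=m$. Since $S$ is large and $y_1\ge2$,
\[
\ln(n_1/m)\ge y_1S-1-3y_1-\ln S\ge(1-\eps/2)y_1S\ge(1+\eps/2)y_1p.
\]
Thus $N_1$ needs a fraction
\[
(1-1/D)\left(1-e^{-(1+\eps/2)y_1}\right)\ge1-2e^{-(1+\eps/2)y_1}.
\]

Now let $i\ge2$. If $L_i\ge3K_1y_1$, then Lemma~\ref{lem:blocks} makes $N_i$ need a fraction $\frac12(1-e^{-0.9y_i})\ge\frac13(1-e^{-y_i})$. Otherwise, give the members of $N_i$ utility $1$ for every item. They then need a fraction $1/p\ge1/S=y_i/L_i$. Either way, $N_i$ needs a fraction $(1-e^{-y_i})/(3K_1y_1)$. By \eqref{eq:y} and the choice of $Y$, the groups $N_2,\dots,N_g$ together need
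\[
\frac{e^{-y_1}}{3K_1y_1}>2e^{-(1+\eps/2)y_1}.
\]
So the total need again exceeds one.
\end{proof}

Since $p_k\ge\minshare$ and all utilities above are binary, Theorems~\ref{thm:lbT} and~\ref{thm:lbS} imply Theorem~\ref{thm:lb}.

\section{Results for Lotteries}\label{sec:lottery}

A random allocation is \emph{ex-ante envy-free} if $\E[u_a(A_i)]\ge\E[u_a(A_j)]$ for all $i,j\in[g]$ and $a\in N_i$. This requirement leaves no room to favor a large group, even by a few items. We show that the best MMS guarantee of a group is then governed by $g$ and the group's own size, and that it can be attained together with strong ex-post guarantees.

\begin{theorem}\label{thm:lottery}
For every $\eps\in(0,1)$ there is a constant $C$ such that the following holds for all $g\ge2$ and all group sizes.
\begin{enumerate}
\item[(a)] Every instance has an ex-ante envy-free random allocation, which can be sampled in polynomial time, such that every outcome is EF$k$ for some $k\le C\sqrt n$. In addition, for each $i$, every outcome gives each member of $N_i$ both PROP$k_i$ and her $1$-out-of-$p^{(i)}$ MMS, where
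\[
k_i\le C\sqrt{n_i},\qquad p^{(i)}\le(1+\eps)\frac{\ln n_i}{\ln(g/(g-1))}+Cg.
\]
\item[(b)] For each $i$ and each positive integer $p\le(1-\eps)\frac{\ln n_i}{\ln(g/(g-1))}-Cg$, there is an instance in which no ex-ante envy-free random allocation always gives the members of $N_i$ their $1$-out-of-$p$ MMS.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), use the constants of Section~\ref{sec:est}. For group $i$, let $s_i=(\ln n_i+C_1)/y_0$, and define its deficit with the parameter $s=s_i$. Let $\Phi_i$ be the estimator of Lemma~\ref{lem:est} with $y=y_0$, so that $q=1/g$. Put $k=\lceil8K\sqrt{2n}\rceil$ and $k_i=\lceil8K\sqrt{2n_i}\rceil$. Let $V_i$ consist of the $k$-tests of all agents, and let $V_i'$ consist of the $k_i$-tests of the agents in $N_i$.

Apply Theorem~\ref{thm:round} to $(\one/g,\dots,\one/g)$. Each group receives each item with probability $1/g$, so the result is ex-ante envy-free. By Lemma~\ref{lem:tests}, every outcome is EF$k$ and is PROP$k_i$ for the members of $N_i$. Moreover, Lemma~\ref{lem:est} gives
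\[
\df_i(A_i)\le2z^K\Phi_i(\one/g)\le4e^{-C_1}<1.
\]
We may therefore take $p^{(i)}=p(s_i)$. The stated bound follows from \eqref{eq:p} and $1/y_0\le g$.

For (b), the assumption on $p$ gives $\ln n_i\ge\max\{C,\,y_0p/(1-\eps)\}$. For large $C$, Corollary~\ref{cor:need} with $y=y_0$ and $Y=1$ makes $N_i$ need a fraction $(1+c)/g$. Give all other agents utility $1$ for every item. If the members of $N_i$ always receive their $1$-out-of-$p$ MMS, then $\E|A_i|>m/g$. Some other group $j$ then has $\E|A_j|<m/g$, and its members envy $N_i$ ex ante.
\end{proof}

Suppose that all groups have the same size $t\ge2$. Then $S=\ln(t+1)/y_0$, so the MMS guarantee in (a) matches Theorem~\ref{thm:lb}. The bounds $O(\sqrt n)$ for envy-freeness and $O(\sqrt t)$ for proportionality are optimal by \citet{Dupre26} and \citet{MM26}, respectively. For equal groups, therefore, imposing all four requirements together costs only constant factors.

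\section{Conclusion}

We have determined how envy-freeness and ordinal maximin shares interact for groups of agents. The two conflict when an equal share would leave too many members of the largest group with nothing. Apart from this obstruction, envy-freeness up to $O(\sqrt n)$ items can be added to the optimal MMS guarantee at almost no cost.

Two regimes remain open. When almost all agents are alone in their groups, EF$k$ can be feasible for some $k=o(\sqrt n)$ \citep{Dupre26}. Our lower bound applies to such $k$, but our upper bound does not. When all groups have bounded size, our theorems give $p_k=\Theta(g)$ without identifying the constant, and it would be interesting to find it even for couples.

\end{document}
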